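\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
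\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{span}

\title{Lie algebras that are not holonomy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finite-dimensional real Lie algebra is the holonomy algebra of a linear connection, if torsion is allowed. It is also a subalgebra and a quotient of a pseudo-Riemannian holonomy algebra. We show that there are nevertheless Lie algebras that are not isomorphic to the holonomy algebra of any torsion-free connection on a manifold of any dimension. We give solvable examples of dimension $25$, and a Lie algebra that is not even an ideal in such a holonomy algebra. For Levi-Civita connections of arbitrary signature, the smallest dimension of an excluded Lie algebra is exactly $4$.
\end{abstract}

{\bf Mathematical subject codes:} 53C29, 53B05, 53C50, 17B30

\section*{Introduction}

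The holonomy problem asks which groups occur as holonomy groups of linear connections. If torsion is allowed, there are no restrictions. In 1956 J.~Hano and H.~Ozeki realized every connected Lie subgroup of ${\rm GL}(n,\RR)$, $n\geq 2$, see \cite{HO}, and K.~Nomizu extended this to principal bundles, see \cite{No}. By Ado's theorem, every finite-dimensional real Lie algebra is therefore the holonomy algebra of some linear connection.

For torsion-free connections the Bianchi identity gives an algebraic condition. M.~Berger used it in 1955 to list possible irreducible holonomy representations, see \cite{Ber}. The irreducible case was completed by S.~Merkulov and L.~Schwachh\"ofer, see \cite{MS,Sch} and the survey \cite{Bry}. No general classification is known for reducible representations. H.~Wu showed in \cite{Wu} that not every weakly irreducible pseudo-orthogonal group occurs. The Lorentzian holonomy algebras were determined by L.~B\'erard Bergery and A.~Ikemakhen, T.~Leistner and A.~Galaev, see \cite{BI,Le,G1}. For other classes see \cite{BB,BT,GT}.

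All these results restrict the representation of the holonomy algebra on the tangent space. We consider the problem up to abstract isomorphism: {\it is every finite-dimensional real Lie algebra isomorphic to the holonomy algebra of a torsion-free connection?} The known facts point to a positive answer. All reductive Lie algebras and all Lie algebras with an invertible derivation occur, see Section~1. By a theorem of Galaev \cite{G2}, which is the closest earlier result, {\it every Lie algebra is both a subalgebra and a quotient of a pseudo-Riemannian holonomy algebra.} To exclude a Lie algebra one has to rule out all its faithful representations, including those that are not completely reducible. To our knowledge no Lie algebra has been excluded before, even for Levi-Civita connections.

In this paper we prove that the answer is negative. We define solvable Lie algebras $\fg^m$ of dimension $6m+1$ with trivial center and show that $\fg^m$ is isomorphic to the holonomy algebra of a torsion-free connection if and only if $m\leq 3$. Next we give a Lie algebra that is not an ideal in any such holonomy algebra. Finally, we show that all Lie algebras of dimension at most $3$ are pseudo-Riemannian holonomy algebras and that this fails in dimension $4$. We do not determine the smallest dimension of a counterexample for general torsion-free connections, and we do not decide the question for nilpotent Lie algebras.

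The non-existence proofs begin by evaluating a curvature tensor on two weight vectors, as is done for irreducible representations in \cite{Ber,MS,Sch}. In the existence proofs for torsion-free connections we use the technique of \cite{G1,G2}, where generators of the holonomy algebra appear as the coefficients of the powers of one coordinate.

\section{Preliminaries}

All Lie algebras and vector spaces are finite-dimensional. Let $V$ be a real or complex vector space and $\ff\subset\gl(V)$ a subalgebra.

\begin{defin}
We denote by $\cR(\ff)$ the space of skew-symmetric bilinear maps $R:V\times V\to\ff$ that satisfy the Bianchi identity
$$R(u,v)w+R(v,w)u+R(w,u)v=0.$$
If the values of all $R\in\cR(\ff)$ span $\ff$, then $\ff$ is a Berger algebra.
\end{defin}

{\bf Theorem \cite{AS}.} {\it The holonomy algebra at a point $o$ is spanned by the curvature operators at all points, transported to $o$ along all piecewise smooth curves.}

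Hence {\it the holonomy algebra of a torsion-free connection is a Berger algebra.} If $\ff\subset\gl(V)$ is a real Berger algebra, then $\ff\otimes\CC\subset\gl(V\otimes\CC)$ is a complex Berger algebra.

We will define connections on $\RR^n$ by a $V$-valued coframe $\theta$ and an $\ff$-valued connection form $\Gamma$. The torsion is $d\theta+\Gamma\wedge\theta$, and the holonomy algebra $\hol_0$ at the origin is contained in $\ff$. Suppose that $\Gamma$ vanishes at all points of a curve through the origin. Then along this curve the parallel transport is trivial and the curvature equals $d\Gamma$. Thus {\it $\hol_0$ contains the values of $d\Gamma$ at the points of the curve.}

\medskip
{\bf Example \cite{KN}.} On a Lie group with the Lie algebra $\fl$, Cartan's connection $\nabla_XY=\frac12[X,Y]$ is torsion-free and has the holonomy algebra $\ad[\fl,\fl]$. This realizes all semisimple Lie algebras. If $E$ is an invertible derivation of $\fg$, then $\fl=\RR E\ltimes\fg$ realizes $\fg$. This includes the abelian Lie algebras, and products give all reductive ones.

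\medskip
{\bf Theorem \cite{G2}.} {\it Let $r+s\geq2$. For each subalgebra $\fh\subset\so(r,s)$, a semidirect product of $\fh$ with a Heisenberg ideal is the holonomy algebra of a metric of signature $(r+2,s+2)$.}

Every Lie algebra embeds in some $\gl(n,\RR)\subset\so(n,n)$, so this gives the statement quoted in the introduction. From the Lorentzian classification we need only the following case.

\medskip
{\bf Theorem \cite{BI,G1}.} {\it For $n\geq1$, the Lie algebra $\RR\ltimes\RR^n$, where $\RR$ acts by scalars, is the holonomy algebra of a Lorentzian manifold of dimension $n+2$.}

\medskip
In the rest of this section $V$ is complex. We write $A_s$ for the semisimple part of an operator $A$. Since $\ad A_s$ is the semisimple part of $\ad A$, it preserves every subspace of $\gl(V)$ preserved by $\ad A$.

Let $\ft\subset\gl(V)$ be a commutative subalgebra that consists of diagonalizable operators and normalizes $\ff$. Denote the weight spaces of $\ft$ by $V_\mu$ and $\ff_\mu$. Fix a basis of $V$ consisting of weight vectors.

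\begin{lem}\label{weights}
If $\ff$ is a Berger algebra, then $\ff_0$ is spanned by elements $h=R(x,y)$, where $x\in V_\xi$ and $y\in V_\eta$ are basis vectors and $R\in\cR(\ff)$ satisfies
\begin{equation}\label{hom}
R(V_\mu,V_\nu)\subset\ff_{\mu+\nu-\xi-\eta}\quad\text{for all }\mu,\nu.
\end{equation}
For such $h$ and all $v\in V$ we have
\begin{equation}\label{hv}
hv=R(v,y)x+R(x,v)y.
\end{equation}
In particular,
\begin{equation}\label{cover}
V_\mu=\ff_{\mu-\xi}\,x+\ff_{\mu-\eta}\,y\quad\text{if $h$ is invertible on }V_\mu.
\end{equation}
\end{lem}

{\it Proof.} The algebra $\ft$ acts diagonalizably on $\cR(\ff)$. If $R$ has weight $\gamma$, then $R(V_\mu,V_\nu)\subset\ff_{\mu+\nu+\gamma}$. The values of such tensors on pairs of basis vectors span $\ff$, so the values with $\gamma=-\xi-\eta$ span $\ff_0$. Equality \eqref{hv} is the Bianchi identity. Together with \eqref{hom} it gives \eqref{cover}. $\Box$

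\begin{lem}\label{pair}
Let $R\in\cR(\ff)$ and $h=R(x,y)$. Suppose that $v,w\in V$ and $A,B,C\in\ff$ satisfy
\begin{gather*}
R(v,y)=sA,\qquad R(x,v)=tA,\\
R(w,y)=s'B,\qquad R(x,w)=t'B,\qquad R(v,w)=rC
\end{gather*}
for some numbers $s,t,s',t',r$. Put $u=sx+ty$ and $u'=s'x+t'y$. Then $hv=Au$ and $hw=Bu'$. If $\ell$ is a linear form with $\ell(Aw)=-\ell(Bv)\neq0$, then
$$\ell\bigl(C(u+u')\bigr)=0.$$
\end{lem}

{\it Proof.} The first claim follows from \eqref{hv}. The Bianchi identities for $(v,w,y)$ and $(v,w,x)$ read
$$rCy=sAw-s'Bv,\qquad rCx=-tAw+t'Bv.$$
With $N=\ell(Aw)$ we get $N(s+s')=r\ell(Cy)$ and $N(t+t')=-r\ell(Cx)$. Therefore
$$N\ell\bigl(C(u+u')\bigr)=r\ell(Cy)\ell(Cx)-r\ell(Cx)\ell(Cy)=0.\quad\Box$$

\section{Main results}

{\bf Construction of the Lie algebras.} Brackets of basis vectors that are not listed, and do not follow by skew-symmetry, are zero.

Let $\fq$ be the six-dimensional filiform Lie algebra with the basis $X$, $W_0$, $W_1$, $W_2$, $W_3$, $Z$ and the brackets
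$$[X,W_j]=W_{j+1}\quad(0\leq j\leq2),\qquad [W_j,W_{3-j}]=(-1)^jZ\quad(0\leq j\leq 3).$$
Take copies $\fq_1,\dots,\fq_m$ of $\fq$ and real numbers $\kappa_1,\rho_1,\dots,\kappa_m,\rho_m$ that are linearly independent over $\QQ$. Put $\zeta_i=2\rho_i+3\kappa_i$ and define
$$\fg^m=\RR E\ltimes(\fq_1\oplus\cdots\oplus\fq_m)$$
by
$$[E,X_i]=\kappa_iX_i,\qquad[E,W_{ij}]=(\rho_i+j\kappa_i)W_{ij},\qquad[E,Z_i]=\zeta_iZ_i.$$
This Lie algebra is solvable of dimension $6m+1$, and its center is trivial.

Next, let $\fj=\fs\ltimes\spa\{P,Q,Z\}$. Here $[P,Q]=Z$, the element $Z$ is central, and $\fs=\mathfrak{sl}(2,\RR)$ acts on $\spa\{P,Q\}$ by the standard representation. Let $H\in\fs$ satisfy $[H,P]=P$ and $[H,Q]=-Q$. To the sum $\fj_1\oplus\cdots\oplus\fj_{20}$ of twenty copies we adjoin elements $Y_{kr}$, where $2\leq k\leq19$ and $r\in\ZZ/6\ZZ$. They commute with all $\fj_i$ and satisfy
\begin{equation}\label{ties}
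[Y_{kr},Y_{k,r+1}]=\begin{cases}Z_k,&r=1,3,5,\\ Z_{k-1},&r=2,4,\\ Z_{k+1},&r=6.\end{cases}
\end{equation}
Define a diagonal derivation $E$ of this algebra as follows. It is zero on $\fs_i$, and it has the eigenvalue $2^{i-1}$ on $P_i,Q_i$ and $2^i$ on $Z_i$. With $c_k=\frac1{k+1}$, its eigenvalues on $Y_{k1},\dots,Y_{k6}$ are
\begin{equation}\label{eig}
c_k,\quad 2^k-c_k,\quad c_k-2^{k-1},\quad 3\cdot2^{k-1}-c_k,\quad c_k-2^k,\quad 2^{k+1}-c_k.
\end{equation}
The $108$ numbers \eqref{eig} are distinct and are not integers. At most three of them lie in any one class modulo $\ZZ$. Let $\fk$ be the semidirect product with $\RR E$. It has dimension $229$ and rational structure constants.

Finally, let $\fa=\RR E\ltimes\RR^3$, where $\RR^3$ is abelian and $E$ acts diagonally with real eigenvalues $\lambda_1,\lambda_2,\lambda_3$ that are linearly independent over $\QQ$.

\begin{theorem}\label{th1}
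The Lie algebra $\fg^m$ is isomorphic to the holonomy algebra of a torsion-free connection if and only if $m\leq3$. For $m\geq4$ it is not a Berger algebra in any faithful representation.
\end{theorem}

\begin{theorem}\label{th2}
No Berger algebra has an ideal isomorphic to $\fk$. In particular, $\fk$ is not isomorphic to an ideal in the holonomy algebra of any torsion-free connection.
\end{theorem}

\begin{theorem}\label{th3}
Every real Lie algebra of dimension at most $3$ is isomorphic to the holonomy algebra of a pseudo-Riemannian manifold. The four-dimensional Lie algebra $\fa$ is not, whatever the dimension and the signature of the manifold.
\end{theorem}

Thus {\it every Lie algebra is a subalgebra and a quotient of the holonomy algebra of a torsion-free connection, but not every Lie algebra is an ideal in one.}

\medskip
{\bf The idea of the proofs.} If $\fg^m$ is a Berger algebra, then $E=R(x,y)$ for two vectors of some weights $a$ and $b$. By \eqref{hv}, these two vectors generate the image of $E$, however large the representation is. Each block $\fq_i$ then imposes a linear relation between its weights and the numbers $a,b$. The number $a$ can satisfy one block, the number $b$ another one, and the difference $a-b$ a pair of blocks. These three numbers are dependent, so at most three blocks can be satisfied.

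The following example is the simplest form of our construction of connections. It also shows that $\fa$ is the holonomy algebra of a non-metric torsion-free connection.

\medskip
{\bf Example.} Let $\fh\subset\gl(N)$ have a basis $A_0,\dots,A_k$. Put $V=\RR x\oplus\RR y\oplus N$, with the corresponding coordinates $s,t,w$. Let $\fh$ annihilate $x$ and $y$. Let $w'\in N$ act by $x\mapsto w'$ and by zero on $\RR y\oplus N$. With $B=\sum_js^jA_j$, put
$$\theta=ds\,x+dt\,y+(dw+tBw\,ds),\qquad\Gamma=tB\,ds-(Bw)\,dt.$$
Then $d\theta+\Gamma\wedge\theta=0$. On the $s$-axis we have $\Gamma=0$ and $d\Gamma=B\,dt\wedge ds-(B\,dw)\wedge dt$. Hence $\hol_0=\fh\ltimes\fh N$.

\bigskip
{\bf Proof of theorem \ref{th1}.}

{\bf The case $m\geq4$.} Suppose that $\fg=\fg^m\otimes\CC\subset\gl(V)$ is a complex Berger algebra. Take $\ft=\CC E_s$ and identify weights with their values on $E_s$. Since $\ad E$ is diagonalizable on $\fg$, it agrees there with $\ad E_s$. The set of weights of $\fg$ is
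$$\Delta=\{0\}\cup\Delta_1\cup\cdots\cup\Delta_m,\qquad
\Delta_i=\{\kappa_i,\zeta_i\}\cup\{\rho_i+j\kappa_i\mid0\leq j\leq3\}.$$
All weight spaces of $\fg$ are one-dimensional, and $\fg_0=\CC E$. By lemma \ref{weights}, there are $x\in V_a$, $y\in V_b$ and $R\in\cR(\fg)$ with
$$R(x,y)=E,\qquad R(V_\mu,V_\nu)\subset\fg_{\mu+\nu-a-b}.$$
Formula \eqref{cover} holds for every $\mu\neq0$. Put
\begin{gather*}
L_i=\QQ\kappa_i+\QQ\rho_i,\qquad F_i=\Delta_i\cup\{2\kappa_i,\ \zeta_i-\kappa_i\},\\
S_i=(L_i\setminus\{0\})\cup\bigcup_{k\neq i}(\zeta_i-\Delta_k).
\end{gather*}

\begin{lem}\label{index1}
There is an index $i$ such that
\begin{itemize}
\item[{\rm 1)}] $a,b\notin S_i$;
\item[{\rm 2)}] if $a\neq b$, then $\nu+(a-b)\notin\Delta$ and $\nu-(a-b)\notin\Delta$ for all $\nu\in F_i$.
\end{itemize}
\end{lem}

{\it Proof.} The sum $L=L_1+\cdots+L_m$ is direct, so its elements have components. An element of $S_i$ has at most two non-zero components, and the $i$-th is one of them. The sets $S_i$ are pairwise disjoint, because $-\zeta_k\notin\Delta_k$. Thus each of $a,b$ violates 1) for at most one index.

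If 2) fails for $i$, then $\pm(a-b)$ is a non-zero element of $\Delta-F_i$. So $a-b\in L$ has at most two non-zero components, and the $i$-th is one of them. Thus 2) fails for at most two indices.

Suppose that four distinct indices are excluded. Then $a\in S_i$ and $b\in S_k$ with $i\neq k$, and the two non-zero components of $a-b$ lie outside $\{i,k\}$. Hence $a$ and $b$ have the same $i$-th component and the same $k$-th component, and both are non-zero. They have no further non-zero components, so $a=b$. This is a contradiction. Therefore at most three indices are excluded. $\Box$

\medskip
Fix such an index $i$ and omit it from $X,W_j,Z,\kappa,\rho,\zeta$. Put $\omega_j=\rho+j\kappa$, and write $e_\kappa=X$, $e_{\omega_j}=W_j$, $e_\zeta=Z$.

We claim that $Zx\neq0$ or $Zy\neq0$. Suppose that both vanish. Since $[\fg,Z]\subset\CC Z$, the operator $Z$ annihilates $\fg x+\fg y$. By \eqref{cover} it annihilates all $V_\mu$ with $\mu\neq0$, and
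$$ZV\subset V_\zeta=\fg_{\zeta-a}\,x+\fg_{\zeta-b}\,y.$$
By condition 1), $\fg_{\zeta-a}=0$ unless $a=0$, and the same holds for $b$. Hence $ZV\subset\CC Zx+\CC Zy=0$, which is impossible in a faithful representation.

Replacing $(R,x,y)$ by $(-R,y,x)$ if necessary, we may assume that $Zx\neq0$. Put
$$U=\CC x\ \text{ if }a\neq b,\qquad U=\CC x+\CC y\ \text{ if }a=b.$$
For $\nu\in F_i$ we have $a+\nu\neq0$ by 1). So \eqref{cover} and 2) give $V_{a+\nu}=\fg_\nu U$. In particular,
\begin{equation}\label{zero}
V_{a+2\kappa}=0,\qquad V_{a+\zeta-\kappa}=0,\qquad V_{a+\zeta}=ZU\neq0.
\end{equation}

\begin{lem}\label{forms}
There are linear forms $\ell_\mu$ on $V_{a+\mu}$, $\mu\in\Delta_i$, such that
\begin{itemize}
\item[{\rm 1)}] $\ell_\zeta\neq0$, and $\ell_\mu\circ E=(a+\mu)\ell_\mu$ for all $\mu\in\Delta_i$;
\item[{\rm 2)}] if $\mu,\nu\in\Delta_i$ and $[e_\mu,e_\nu]=Ne_{\mu+\nu}$ with $N\neq0$, then $\ell_{\mu+\nu}(e_\mu v)=N\ell_\nu(v)$ for all $v\in V_{a+\nu}$.
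\end{itemize}
\end{lem}

{\it Proof.} Let $\ell_\zeta$ be an eigenvector of the transpose of $E|_{V_{a+\zeta}}$. Put
$$\ell_{\omega_j}(v)=(-1)^{j+1}\ell_\zeta(W_{3-j}v),\qquad\ell_\kappa(v)=-\ell_\zeta(W_2W_0v).$$
Claim 1) follows from $[E,W_j]=\omega_jW_j$. Claim 2) for the brackets $[W_{3-j},W_j]$ holds by definition.

Let $v\in V_{a+\omega_j}$ with $j\leq2$. Then $W_{2-j}v=0$ by \eqref{zero}. Applying $X$, we get $W_{2-j}Xv=-W_{3-j}v$. This means that $\ell_{\omega_{j+1}}(Xv)=\ell_{\omega_j}(v)$, which is claim 2) for $[X,W_j]$.

Let $v\in V_{a+\kappa}$. Then $Xv=0$ and $W_1W_0v=0$ by \eqref{zero}. Applying $X$ to the second equality, we get $W_1W_1v=-W_2W_0v$. Also $W_0W_2=W_2W_0$. Hence for $j\leq2$
$$\ell_{\omega_{j+1}}(W_jv)=(-1)^j\ell_\zeta(W_{2-j}W_jv)=\ell_\zeta(W_2W_0v)=-\ell_\kappa(v),$$
which is claim 2) for $[W_j,X]$. $\Box$

\medskip
For $\mu\in\Delta_i$ define a linear form on $U$ by $\hat\mu(u)=\ell_\mu(e_\mu u)$. By \eqref{zero}, $\hat\zeta\neq0$. Apply $\ell_{\mu+\nu}$ to the equality $Ne_{\mu+\nu}u=e_\mu e_\nu u-e_\nu e_\mu u$. Lemma \ref{forms} gives $\widehat{\mu+\nu}=\hat\mu+\hat\nu$ whenever $[e_\mu,e_\nu]\neq0$. Thus
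\begin{equation}\label{add}
\hat\omega_j=\hat\omega_0+j\hat\kappa,\qquad\hat\zeta=\hat\omega_1+\hat\omega_2.
\end{equation}

For each $\mu$ with $\hat\mu\neq0$ choose $v_\mu\in V_{a+\mu}$ with $\ell_\mu(v_\mu)=1$. We have $R(v_\mu,y)\in\fg_\mu$ and $R(x,v_\mu)\in\fg_{\mu+a-b}$. The last space is zero if $a\neq b$. So $R(v_\mu,y)=se_\mu$ and $R(x,v_\mu)=te_\mu$, where $t=0$ if $a\neq b$. Put $u_\mu=sx+ty\in U$. By \eqref{hv}, $Ev_\mu=e_\mu u_\mu$, and applying $\ell_\mu$ we get
\begin{equation}\label{one}
\hat\mu(u_\mu)=a+\mu.
\end{equation}
Suppose that $\hat\mu\neq0$, $\hat\nu\neq0$ and $[e_\mu,e_\nu]\neq0$. Then $R(v_\mu,v_\nu)\in\fg_{\mu+\nu+a-b}\subset\CC e_{\mu+\nu}$. By lemma \ref{forms},
$$\ell_{\mu+\nu}(e_\mu v_\nu)=-\ell_{\mu+\nu}(e_\nu v_\mu)\neq0.$$
Extend $\ell_{\mu+\nu}$ by zero on the other weight spaces. Lemma \ref{pair} gives
\begin{equation}\label{two}
(\hat\mu+\hat\nu)(u_\mu+u_\nu)=0.
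\end{equation}

We now evaluate \eqref{two} by means of \eqref{add} and \eqref{one}. Write $u_j$ for $u_{\omega_j}$. There are four cases.

1) $\hat\kappa=0$. Then $\hat\omega_1=\hat\omega_2=\frac12\hat\zeta\neq0$, and
$$0=\hat\zeta(u_1+u_2)=2(2a+2\rho+3\kappa).$$

2) $\hat\kappa\neq0$ and $\hat\omega_1=0$. Then $\hat\omega_3=2\hat\kappa=2\hat\omega_2$, and
$$0=\hat\omega_3(u_\kappa+u_2)=2(2a+\rho+3\kappa).$$

3) $\hat\kappa\neq0$ and $\hat\omega_2=0$. Then $\hat\omega_1=-\hat\kappa=\frac12\hat\omega_0$, and
$$0=\hat\omega_1(u_\kappa+u_0)=\tfrac12(-a+\rho-2\kappa).$$

4) $\hat\kappa$, $\hat\omega_1$ and $\hat\omega_2$ are non-zero. Then $\hat\omega_2(u_1)=-\hat\omega_2(u_\kappa)$ and $\hat\omega_3(u_2)=-\hat\omega_3(u_\kappa)$ by \eqref{two}. Since $\hat\zeta=\hat\omega_1+\hat\omega_2=3\hat\omega_2-\hat\omega_3$, we get
$$0=\hat\zeta(u_1+u_2)=\hat\omega_1(u_1)+3\hat\omega_2(u_2)+\hat\kappa(u_\kappa)=5a+4\rho+8\kappa.$$

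In every case $a\in L_i\setminus\{0\}$. This contradicts the choice of $i$. So $\fg^m$ is not a Berger algebra for $m\geq4$.

\medskip
{\bf The case $m\leq3$.} First let $m=3$. Put $\cW_i=\spa\{W_{i0},\dots,W_{i3}\}$ and define $\Omega_i$ by $[w',w]=\Omega_i(w',w)Z_i$ for $w,w'\in\cW_i$. Let
$$V=\RR x\oplus\RR y\oplus\cW_1\oplus\cW_2\oplus\cW_3\oplus\RR p\oplus\RR q,\qquad a=-\tfrac12\zeta_1,\quad b=a+\zeta_2-\zeta_3.$$
Let the triple $(x_i,a_i,p_i)$ be $(x,a,p)$, $(x,a,q)$ and $(y,b,q)$ for $i=1,2,3$, respectively. For $w\in\cW_i\subset V$ and $w'\in\cW_i\subset\fg^3$ put
\begin{gather*}
Ex_i=a_ix_i,\qquad Ew=[E,w]+a_iw,\qquad Ep_i=(a_i+\zeta_i)p_i,\\
X_iw=[X_i,w],\qquad w'x_i=w',\qquad w'w=\tfrac12\Omega_i(w',w)p_i,\qquad Z_ix_i=p_i.
\end{gather*}
Let $X_i$, $w'$ and $Z_i$ annihilate all remaining summands. The two formulas for $Eq$ agree by the choice of $b$. We obtain a faithful representation of $\fg^3$. The eigenvalues of $E$ on $\cW_i\subset V$ are $a_i+\rho_i+j\kappa_i$, and all of them are non-zero.

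Let $s,t,w_1,w_2,w_3,z,z'$ be the coordinates on $V$ that correspond to the seven summands. Put
$$B=E+sX_1+s^2X_2+s^3X_3,\qquad\Phi=tB\,ds,\qquad D=d+\Phi\wedge{}.$$
Define a coframe $\theta=\theta^xx+\theta^yy+\theta_1+\theta_2+\theta_3+\theta^pp+\theta^qq$ by
\begin{gather*}
\theta^x=ds,\qquad\theta^y=dt+\tfrac b2t^2ds,\qquad\theta_i=Dw_i,\\
\theta^pp=D(zp)-\tfrac14\Omega_1(Bw_1,w_1)\theta^yp,\qquad\theta^qq=D(z'q).
\end{gather*}
Note that $D^2=\theta^y\wedge\theta^x\,B$. Define a $\fg^3$-valued connection form by
$$\Gamma=\Phi-(Bw_1+Bw_2)\theta^y+(Bw_3)\theta^x+\beta_1Z_1+\beta_2Z_2+\beta_3Z_3.$$
Here $Bw_i$ is computed in $V$ and is then regarded as an element of $\cW_i\subset\fg^3$. The $1$-forms $\beta_i$ are chosen below.

We compute the components of the torsion. The $x$- and $y$-components are $D(\theta^xx)=0$ and $D(\theta^yy)=0$. In the $\cW_i$-component the term $D\theta_i=(Bw_i)\theta^y\wedge\theta^x$ is cancelled by the $\cW_i$-part of $\Gamma$. The $q$-component is
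$$\Bigl((a+\zeta_2)z'\theta^y-\tfrac12\Omega_3(Bw_3,\theta_3)+\beta_2\Bigr)\wedge\theta^x+\Bigl(\tfrac12\Omega_2(Bw_2,\theta_2)+\beta_3\Bigr)\wedge\theta^y.$$
We choose $\beta_2$ and $\beta_3$ so that both brackets vanish. The $p$-component has the form $\Psi+\beta_1\wedge ds$, where $\Psi$ does not involve the $\beta_i$. Modulo $ds$ we have
$$\Psi\equiv\Bigl(-\tfrac14d\,\Omega_1(Bw_1,w_1)+\tfrac12\Omega_1(Bw_1,dw_1)\Bigr)\wedge dt.$$
Since $2a+\zeta_1=0$, the operator $B|_{\cW_1}$ is skew-symmetric with respect to $\Omega_1$. So the bilinear form $\Omega_1(B\,\cdot,\cdot)$ is symmetric, and $\Psi\equiv0$ modulo $ds$. We take the unique $\beta_1$ without a $ds$-term for which $\Psi+\beta_1\wedge ds=0$. The connection is now torsion-free, and $\hol_0\subset\fg^3$.

It remains to prove that $\fg^3\subset\hol_0$. The forms $\Psi$ and $\beta_i$ vanish on the $s$-axis, hence so does $\Gamma$. On this axis, modulo $\fz=\spa\{Z_1,Z_2,Z_3\}$, we have
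$$d\Gamma\equiv B\,dt\wedge ds-(B\,dw_1+B\,dw_2)\wedge dt+(B\,dw_3)\wedge ds.$$
Thus $\hol_0+\fz$ contains $B(s)$ for all $s$, and hence it contains $E,X_1,X_2,X_3$. It also contains all $\cW_i$, because $B(0)=E$ is invertible on $\cW_i\subset V$. Since $\fz$ is abelian and commutes with the $\cW_i$, we get $Z_i=[W_{i0},W_{i3}]\in\hol_0$. Therefore $\hol_0=\fg^3$.

For $m=1$ or $m=2$, complete the given numbers to six rationally independent ones. If $m=1$, use the same formulas with the blocks $2,3$ and the line $\RR q$ deleted. If $m=2$, number the given blocks by $2,3$ and delete the block $1$ and the line $\RR p$. This proves the theorem. $\Box$

\bigskip
{\bf Proof of theorem \ref{th2}.} We complexify and keep the notation. Suppose that $\fk$ is an ideal in a complex Berger algebra $\ff\subset\gl(V)$. The operators $E_s,H_1,\dots,H_{20}$ commute, are diagonalizable and normalize $\ff$. Include them in a maximal commutative algebra $\ft$ of diagonalizable operators that normalize $\ff$. Let $\Delta$ be the set of weights of $\ft$ on $\ff$.

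Consider the joint eigenspaces of $E_s,H_1,\dots,H_{20}$ in $\ff$ on which not all eigenvalues are zero. They lie in $\fk$, because $\fk$ acts trivially on $\ff/\fk$. By the construction of $\fk$, they are the lines spanned by $P_i$, $Q_i$, $Z_i$, $Y_{kr}$ and the root vectors of the $\fs_i$. So these lines are weight spaces of $\ft$. Denote the weights of $P_i$ and $Q_i$ by $\delta_i+\eps_i$ and $\delta_i-\eps_i$. Then $Z_i$ has weight $2\delta_i$, and the root vectors of $\fs_i$ have weights $\pm2\eps_i$. Note the following:
\begin{equation}\label{Hvalues}
\parbox{0.82\textwidth}{\it each $\mu\in\Delta$ is non-zero on at most one $H_i$, and if $\mu(H_i)\neq0$, then $\mu$ is determined by $i$ and $\mu(H_i)$.}
\end{equation}
By \eqref{ties}, the sum of the weights of $Y_{k1},\dots,Y_{k6}$ equals both $6\delta_k$ and $4\delta_{k-1}+2\delta_{k+1}$. So $\delta_{k+1}-\delta_k=2(\delta_k-\delta_{k-1})$, that is,
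\begin{equation}\label{delta}
\delta_i=\delta_1+(2^{i-1}-1)(\delta_2-\delta_1).
\end{equation}

If $h\in\ff_0$, then $h_s\in\ft$ by maximality. We write $\mu(h)$ for $\mu(h_s)$. The operator $h$ is invertible on $V_\mu$ if $\mu(h)\neq0$. On each of the above lines $\ad h$ acts by the scalar $\mu(h)$, so $\delta_i$ and $\eps_i$ are linear forms on $\ff_0$. If $T\in\ft$ or $T\in\ff_0$, then $T-\sum_i\eps_i(T)H_i$ commutes with all $\fs_i$. Hence $T$ preserves the isotypic components of $V$ with respect to $\fs_1\oplus\cdots\oplus\fs_{20}$. We apply lemma \ref{weights} to a basis of weight vectors each of which lies in one isotypic component.

\begin{lem}\label{support}
On each isotypic component at most four of the algebras $\fs_i$ act non-trivially.
\end{lem}

{\it Proof.} Let $I$ be the set of such indices and let $j\in I$. The component contains a weight vector of $\ft$ that is a highest vector for all $\fs_i$. Let $\mu$ be its weight. Then $n_i=\mu(H_i)>0$ for $i\in I$, and all
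$$\mu_J=\mu-\sum_{i\in J}2n_i\eps_i,\qquad J\subset I,$$
are weights of $V$. Since $\eps_j(H_j)=1$, lemma \ref{weights} gives $h=R(x,y)$ with $\eps_j(h)\neq0$. For each $J\subset I\setminus\{j\}$, at least one of $\mu_J$ and $\mu_{J\cup\{j\}}$ is non-zero on $h$. By \eqref{cover}, this weight lies in $\xi+\Delta$ or in $\eta+\Delta$.

Evaluate it on the $H_i$ with $i\in I\setminus\{j\}$. By \eqref{Hvalues}, each of the $2^{|I|-1}$ vectors $(\pm n_i)_{i\in I\setminus\{j\}}$ differs in at most one coordinate from $(\xi(H_i))$ or from $(\eta(H_i))$. Each of these two vectors accounts for at most $|I|$ of them. Thus $2^{|I|-1}\leq2|I|$, and $|I|\leq4$. $\Box$

\medskip
The component $E^0\in\ff_0$ of $E$ satisfies $[E^0,Z_i]=2^iZ_i$. So $\delta_2-\delta_1$ is non-zero on $\ff_0$. Fix $h=R(x,y)$ as in lemma \ref{weights} with $\delta_2(h)\neq\delta_1(h)$. Put $a=\xi(h)$ and $b=\eta(h)$.

\begin{lem}\label{index2}
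There is an index $i$ such that
\begin{itemize}
\item[{\rm 1)}] $\fs_i$ annihilates $x$ and $y$;
\item[{\rm 2)}] $\delta_i(h)\notin\{0,\pm a,\pm b\}$;
\item[{\rm 3)}] if $\xi\neq\eta$, then $2\delta_i+(\xi-\eta)\notin\Delta$ and $2\delta_i-(\xi-\eta)\notin\Delta$.
\end{itemize}
\end{lem}

{\it Proof.} By lemma \ref{support}, condition 1) excludes at most $8$ indices. By \eqref{delta}, the numbers $\delta_i(h)$ are distinct, so 2) excludes at most $5$ indices. Since $8+5+2\cdot3<20$, it is enough to show that for any $\gamma\neq0$ at most three indices $i$ satisfy $2\delta_i+\gamma\in\Delta$.

All $\delta_i$ vanish on all $H_j$. If some $\gamma(H_j)\neq0$, there is at most one such index by \eqref{Hvalues}. Suppose that all $\gamma(H_j)=0$, and put $g=\gamma(E_s)$. Then $2^i+g$ must be $0$, a number $2^k$, or one of the numbers \eqref{eig}. If $g\notin\ZZ$, this happens for at most three $i$. If $g\in\ZZ\setminus\{0\}$, it happens for at most two $i$, since $g$ has at most one representation as $-2^i$ and at most one as $2^k-2^i$. If $g=0$, there is no such index, because $2\delta_i$ is the only weight that vanishes on all $H_j$ and takes the value $2^i$ on $E_s$. $\Box$

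\medskip
Fix such an index and omit it from the notation. Put $\lambda=\delta(h)$, $c=\eps(h)$ and $U=\CC x+\CC y$. Then
$$[h,P]=(\lambda+c)P,\qquad[h,Q]=(\lambda-c)Q,\qquad[h,Z]=2\lambda Z.$$
Let $V^\fs\supset U$ be the space of $\fs$-invariants and $\pr:V\to V^\fs$ the equivariant projection. If $u\in V^\fs$, then $(PQ+QP)u$ lies in a quotient of the three-dimensional irreducible $\fs$-module. Therefore
\begin{equation}\label{proj}
\pr(PQu)=-\pr(QPu)=\tfrac12Zu\qquad(u\in V^\fs).
\end{equation}
In particular,
\begin{equation}\label{kill}
\text{if $u\in V^\fs$, and $Pu=0$ or $Qu=0$, then }Zu=0.
\end{equation}

{\bf Proof of the equalities $Zx=Zy=0$.} By symmetry it is enough to consider $x$. Suppose that $Zx\neq0$. We apply lemma \ref{pair} to $v=Px$, $w=Qx$ and $(A,B,C)=(P,Q,Z)$. By \eqref{hom}, $R(v,y)\in\CC P$ and $R(w,y)\in\CC Q$. If $\xi=\eta$, the other three hypotheses also follow from \eqref{hom}. If $\xi\neq\eta$, then $R(x,v)=R(x,w)=0$ by \eqref{Hvalues}, because $\xi(H)=\eta(H)=0$. In this case also $R(v,w)=0$ by condition 3).

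We obtain $u,u'\in U$ with $hPx=Pu$ and $hQx=Qu'$. By \eqref{kill},
$$Zu=Z(h+\lambda+c)x,\qquad Zu'=Z(h+\lambda-c)x.$$
Let $\ell$ be a linear form on $V^\fs$ with $\ell(Zx)\neq0$. By \eqref{proj}, the form $\ell\circ\pr$ satisfies the last hypothesis of lemma \ref{pair}. So $\ell(Z(u+u'))=0$. Such forms are dense in the dual space of $V^\fs$, hence $Z(u+u')=0$. This gives $Z(h+\lambda)x=0$, that is, $hZx=\lambda Zx$. But $Zx\in V_{\xi+2\delta}$, so $\lambda=a+2\lambda$. This contradicts condition 2).

\medskip
{\bf Proof of the equality $Z=0$.} Since $\fs$ acts trivially on $\ff/\fk$, the space $\ff$ is the sum of $\fs$, $\spa\{P,Q\}$ and the centralizer of $\fs$. The centralizer preserves $\spa\{P,Q\}$, so $[\ff,Z]\subset\CC Z$. Hence $Z$ annihilates the space
$$M=\ff x+\ff y\subset V^\fs\oplus PU\oplus QU.$$
By \eqref{hv}, $hV\subset M$. Thus $Zh=0$ and $hZ=2\lambda Z$. As $\lambda\neq0$, we get $ZV\subset M$.

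The space $ZV$ is invariant under $\fs$ and $\ft$. Suppose that it is not contained in $V^\fs$. Then it contains non-zero vectors $Pu$ and $Qu$, where $u\in U$ has weight $\xi$ or $\eta$. For the weight $\xi$, the eigenvalues of $h$ on these vectors give $a+\lambda+c=a+\lambda-c=2\lambda$, so $\lambda=a$. For the weight $\eta$ we get $\lambda=b$. Both are excluded by condition 2). Hence $ZV\subset V^\fs$.

Suppose that $Z\neq0$. Since $Z$ commutes with $\pr$, there is a weight vector $v\in V^\fs$ with $Zv\neq0$. Its weight vanishes on $h$, because $hZv=2\lambda Zv$. At least one of the numbers $\lambda\pm c$ is non-zero. Assume that $\lambda+c\neq0$; otherwise replace $P$ by $Q$. Then $Pv\in hV\subset M$, so $Pv=Pu$ for some $u\in U$. By \eqref{kill}, $Zv=Zu=0$, which is a contradiction.

Thus $Z$ is the zero operator. This is impossible, since $\fk\subset\gl(V)$. $\Box$

\bigskip
{\bf Proof of theorem \ref{th3}.}

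{\bf The Lie algebra $\fa$.} Suppose that $\fa\otimes\CC\subset\so(V)$ is a Berger algebra, where $V$ is a complex space with a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$. Let $A_1,A_2,A_3$ be eigenvectors of $\ad E$ in $\RR^3$, and put $A_0=E$, $\lambda_0=0$. Lemma \ref{weights} with $\ft=\CC E_s$ gives a tensor $R$ that satisfies \eqref{hom} and has $R(x,y)=E$.

The Bianchi identity implies the pair symmetry of $R$. So
$$R(v,w)=\sum_{k,l=0}^3c_{kl}\langle A_kv,w\rangle A_l,\qquad c_{kl}=c_{lk}.$$
Since $E_s\in\so(V)$, the term with the indices $k,l$ has weight $\lambda_k+\lambda_l$. These numbers are different for different unordered pairs, and $R$ is a weight vector. So only one pair occurs, and the values of $R$ lie in a space of dimension at most $2$. By \eqref{hv}, the rank of $E$ is at most $4$.

The non-zero eigenvalues of $E\in\so(V)$ occur in opposite pairs. Hence they span a space of dimension at most $2$ over $\QQ$. The numbers $\lambda_1,\lambda_2,\lambda_3$ are differences of eigenvalues of $E$, so they lie in this space. This is a contradiction.

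\medskip
{\bf Lie algebras of dimension at most $3$.} Abelian Lie algebras are realized by products of $2$-spheres. The algebras $\so(3)$ and $\so(1,2)$ are realized by three-dimensional spaces of non-zero constant curvature. The algebras $\RR\ltimes\RR$ and $\RR\ltimes\RR^2$ with the scalar action are Lorentzian holonomy algebras, see Section~1. By Bianchi's classification, each remaining algebra has the form $\RR\ltimes_K\RR^2$ with a non-scalar matrix $K$. For these we adapt the Lorentzian metrics of types 2 and 3 from \cite{G1}, allowing the flat transversal metric to be indefinite.

Put $\varphi=\frac12\tr K$. In $S=\RR^{1,2}$ choose linearly independent orthogonal vectors $e_1,e_2$ with $\langle e_1,e_1\rangle=1$ and $\langle e_2,e_2\rangle=\det(K-\varphi)$. Define $A\in\so(S)$ by
$$Aw=\langle e_1,w\rangle e_2-\langle e_2,w\rangle e_1.$$
The restriction of $A+\varphi$ to $\Pi=\spa\{e_1,e_2\}$ is non-scalar and has the same characteristic polynomial as $K$. So it is similar to $K$.

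Let $V=\RR p\oplus S\oplus\RR q$, where $p,q$ are isotropic, orthogonal to $S$, and $\langle p,q\rangle=1$. For $w\in\Pi$ define $E,T_w\in\so(V)$ by
\begin{gather*}
Ep=\varphi p,\qquad E|_S=A,\qquad Eq=-\varphi q,\\
T_wp=0,\qquad T_w|_S=-\langle w,\cdot\rangle p,\qquad T_wq=w.
\end{gather*}
The $T_w$ commute, and $[E,T_w]=T_{(A+\varphi)w}$. So these operators span a subalgebra $\fg\subset\so(V)$ isomorphic to $\RR\ltimes_K\RR^2$.

Let $(v,\sigma,u)$ be the coordinates on $\RR\times S\times\RR$, and put $\sigma_k=\langle e_k,\sigma\rangle$. Define
\begin{align*}
\theta&=\vartheta\,p+d\sigma+du\,q,&\vartheta&=dv+\sigma_1^2\,d\sigma_2+\varphi\sigma_1v\,du,\\
\Gamma&=\sigma_1\,du\,E+T_\alpha,&\alpha&=\sigma_1A\,d\sigma+\varphi(\sigma_1^3e_2-ve_1)\,du.
\end{align*}
The $q$-component of the torsion is zero. The $S$-component is $\sigma_1du\wedge A\,d\sigma+\alpha\wedge du=0$. The $p$-component vanishes because
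$$d\vartheta+\varphi\sigma_1du\wedge\vartheta=2\sigma_1d\sigma_1\wedge d\sigma_2+\varphi\,du\wedge(\sigma_1^3d\sigma_2-v\,d\sigma_1)=\langle\alpha\wedge d\sigma\rangle.$$
So $\Gamma$ is the Levi-Civita connection of the metric $2\,du\,\vartheta+\langle d\sigma,d\sigma\rangle$, and $\hol_0\subset\fg$. At the origin $\Gamma=0$ and
$$d\Gamma=d\sigma_1\wedge du\;E-(d\sigma_1\wedge d\sigma_2+\varphi\,dv\wedge du)\,T_{e_1}.$$
Hence $\hol_0$ contains $E$, $T_{e_1}$ and $T_{e_2}=[E,T_{e_1}]-\varphi T_{e_1}$. Thus $\hol_0=\fg$. $\Box$

\end{document}
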